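\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gp}{g_{Z'}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\mt}{\tilde m}
\newcommand{\Hc}{{\rm H.c.}}

\begin{document}

\begin{center}
{\Large\bf A Doubly Exponential $Z-Z'$ Mass Hierarchy from a Secluded Sector without Small Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the supersymmetric $U(1)'$ model with a secluded sector, the ratio of the $Z'$ mass to the soft scale is inversely proportional to a Yukawa coupling, which has to be chosen small. We remove the need for this small parameter. The secluded sector is taken to be a chain of $2N+4$ singlets with a cubic superpotential, couplings of order unity, and the charges of the original model. We prove that at the global minimum of the tree-level potential $M_{Z'}/M_Z$ grows like $\exp({\rm const}\times 2^N)$, throughout a range of parameters that does not shrink with $N$. The electroweak scale, the effective $\mu$ parameter and the $D$-term shifts of the sfermion masses stay at the soft scale, and any $\tan\beta$ and $\mu$ can be obtained. A second model, with larger charges, has a doubly exponential $U(1)'$-breaking scale for the most general gauge invariant cubic superpotential. We also show that no untuned renormalizable tree-level potential gives a hierarchy that grows faster than doubly exponentially with the number of fields.
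\end{abstract}

\section{Introduction}

A $U(1)'$ gauge symmetry can forbid the $\mu$ term of the supersymmetric standard model and replace it by $hSH_1H_2$, where $S$ is a standard model singlet~\cite{cdeel,review}. If $S$ alone breaks the $U(1)'$, then $M_{Z'}$ is of the order of the soft supersymmetry breaking scale $m$. Searches now typically require $M_{Z'}\gtrsim4$ TeV~\cite{hssu}, so one would like a reason for $M_{Z'}\gg m$.

Erler, Langacker and Li~\cite{ell} supplied one. They added a secluded sector with superpotential $\lambda S_1S_2S_3$, whose vacuum expectation values (VEVs) $s_i$ are of order $m/\lambda$. For $\lambda=0.05$--$0.075$ they found $M_{Z'}\simeq2$ TeV, with $\tan\beta\simeq1$ and $\mu\simeq80$--$140$ GeV. The vacua and spectra of this model have since been explored numerically over wider ranges~\cite{hlm,cs,fhmo,hssu}. A 10 TeV $Z'$ was reached by lowering $\lambda$~\cite{kl}, and the limit of large $s_i$ was identified with the nearly minimal supersymmetric model (nMSSM), in which $S$ has a tadpole~\cite{blls}.

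In that model the hierarchy is only as large as the input $1/\lambda$. A large hierarchy also requires a second small input. Model I of~\cite{ell} breaks its unwanted global symmetries by soft terms $m^2_{SS_i}SS_i$, and the minimization condition for $s=\langle S\rangle$ is
\begin{equation}
|m^2_{SS_1}|s_1+|m^2_{SS_2}|s_2=(\mt_S^2+h^2v^2)s-A_hhv_1v_2 . \label{old}
\end{equation}
Here $\mt_S^2$ is the soft mass of $S$ including its $D$-term shift, and $v^2=v_1^2+v_2^2$ refers to the doublet VEVs. The right side contains only weak-scale quantities, so $m^2_{SS_i}$ must be reduced in proportion to $\lambda$.

Other known mechanisms use additional ingredients. An exactly flat direction can be stabilized by operators suppressed by a high scale or by radiative corrections~\cite{cceel,witten}. Clockwork chains~\cite{clock} produce small numbers from couplings of order unity, with a suppression that is exponential in the number of fields.

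In this paper we keep the framework of~\cite{ell}: a cubic superpotential, a single mass scale, and a secluded sector that communicates with the Higgs fields only through gauge and soft terms. We replace the three secluded singlets by a chain in which each $F$ term squares a ratio of VEVs. After $N$ steps the flat direction is lifted by an effective coupling that is doubly exponentially small in $N$. The next field in the chain then has a VEV of order $m$, whatever the value of $N$, and it supplies the tadpole for $S$. Both small inputs are thus eliminated.

Repeated squaring is a standard extremal construction in algebraic geometry, where it is known as the Masser--Philippon or Lazard--Mora example~\cite{null,jpt}. We borrow it from there, and we borrow the use of a chain with geometrically growing charges from the clockwork. To our knowledge, the application to the breaking of a gauge symmetry and the analysis of the resulting vacuum are new.

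Section~\ref{general} describes the chain and gives an upper limit on the hierarchy in any model of this kind. Section~\ref{models} contains the results for two models and a numerical example. We conclude in Section~\ref{discussion}. The proofs are in Appendices A and B.

\section{The Supersymmetric $U(1)'$ Model with a Secluded Chain}
\label{general}

The superpotential is
\begin{equation}
W=hSH_1H_2+W_{\rm sec},
\end{equation}
where $W_{\rm sec}$ is cubic in the secluded singlets. The kinetic terms are canonical. As in~\cite{ell}, we work at tree level and set the squarks and sleptons to zero. With $W_i=\partial W/\partial\phi_i$, the potential is $V=\sum_i|W_i|^2+V_D+V_{\rm soft}$, where
\begin{equation}
V_D=\frac{G^2}{8}\left(|H_2|^2-|H_1|^2\right)^2+\frac{g_2^2}{2}|H_1^\dagger H_2|^2+\frac{\gp^2}{2}\Delta^2,\qquad \Delta=\sum_iQ_i|\phi_i|^2 .
\end{equation}
The $Q_i$ are the $U(1)'$ charges, and $G^2=g_1^2+g_2^2$. We write $\tan\beta=v_2/v_1$ and $\mu=hs$, and normalize $v\simeq174$ GeV. The entries of the $Z-Z'$ mass matrix are
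\begin{equation}
M_Z^2=\frac{G^2v^2}{2},\quad M_{Z'}^2=2\gp^2\sum_iQ_i^2|\phi_i|^2,\quad M^2_{ZZ'}=\gp G\,(Q_{H_1}v_1^2-Q_{H_2}v_2^2). \label{masses}
\end{equation}

A link of the chain is a term $Y_kP_k$ in $W_{\rm sec}$, with
\begin{equation}
P_k=a_kX_0X_{k+1}-b_kX_k^2,\qquad a_k,b_k>0 .
\end{equation}
The $F$ terms $P_k$ of the $Y_k$ vanish on the ray
\begin{equation}
X_k=x_kX_0,\qquad x_{k+1}=c_kx_k^2,\qquad c_k\equiv b_k/a_k . \label{ray}
\end{equation}
One further field couples to $X_N^2$ alone. Its $F$ term lifts the ray with a strength proportional to
\begin{equation}
\eps\equiv x_N^2 ,
\end{equation}
which suggests $X_0\sim m/\eps$. It also suggests $X_{N+1}=c_N\eps X_0\sim m$, a cancellation similar to the one in the Kim--Nilles mechanism~\cite{kn}. Neither estimate can be taken for granted, since the chain has other flat directions and the recursion could amplify the soft terms. Moreover, the electroweak vacuum is selected by energies of order $m^4$, while the total energy is of order $m^4/\eps^2$. We will therefore control the potential on the whole field space.

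There is a general limit on what such a construction can achieve. Let $V$, in units $m=1$, be a polynomial of degree at most four in $n$ real fields, whose global minima form a nonempty bounded set. Suppose that a positive multiple of $V$ has integer coefficients of modulus at most $H$. We show in Appendix B that every global minimum obeys
\begin{equation}
1+|\phi|^2\le\left[2^{6+3r/2}\max(H,r)\right]^{r8^r},\qquad r=n+1 . \label{limit}
\end{equation}
Consider now a model of singlets and doublets with integer charges and bounded parameters. We call its hierarchy untuned if it holds throughout a cube of side $1/L$ in the space of couplings and soft terms, for an integer $L$. The cube contains a point whose coordinates are multiples of $1/L$. At that point $8L^2V$ has integer coefficients, bounded by a polynomial in $n$, $L$ and the largest charge. Even if $L$ and the charges grow exponentially with $n$, an untuned hierarchy therefore satisfies
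\begin{equation}
\ln\ln\,(M_{Z'}/m)\le n\ln8+O(\ln n). \label{lnln}
\end{equation}
In both models below the left side grows linearly with $n$. Their growth is thus optimal up to the coefficient of $n$.

\section{Specific Models}
\label{models}

\subsection{Model A}

In Model A the ratio $x_1$ is fixed by a link with $k=0$. The secluded fields are $X_0,\dots,X_{N+1}$, $Y_0,\dots,Y_N$ and $T$, with
\begin{gather}
W_{\rm sec}=\sum_{k=0}^NY_kP_k+\lambda TX_N^2, \label{WA}\\
Q_{X_k}=-1,\qquad Q_{Y_k}=Q_T=2,\qquad Q_S=-Q_{H_1}-Q_{H_2}=1 .
\end{gather}
These are the charges of Model I of~\cite{ell}, and they forbid all cubic couplings between the two sectors. We take $c_k\le c$ for some fixed $c<1$. Since $x_0=1$,
\begin{equation}
\eps=\prod_{k=0}^{N-1}c_k^{\,2^{N-k}}\le c^{\,2^{N+1}-2}. \label{eps}
\end{equation}

The form of (\ref{WA}) is protected by the non-renormalization theorem, and it has a simple symmetry description. Assign global charge $0$ to $X_0$, $2^{k-1}$ to the other $X_k$, $-2^k$ to $Y_k$, $-2^N$ to $T$ and $S$, and $2^N$ to $H_1H_2$. Up to a rotation of $T$ and $Y_N$, $W$ is then the most general invariant cubic superpotential, plus the single term $-b_0Y_0X_0^2$ that breaks the symmetry.

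The soft terms, with real coefficients, are
\begin{equation}
V_{\rm soft}=\sum_im_i^2|\phi_i|^2-\Big(A_hhSH_1H_2+\sum_{i\in{\rm sec}}\alpha_i\phi_iW_i+m^2_{SX}SX_{N+1}+\Hc\Big). \label{soft}
\end{equation}
The same global charges single out $SX_{N+1}$ among the bilinears $SX_k$. Trilinear terms of this form arise when supersymmetry breaking enters through wave function factors~\cite{gr}. Gauge invariance lets us shift the $\alpha_i$ by a multiple of $Q_i$, and we use this to set $\alpha_T=0$. A universal term $AW_{\rm sec}$ then corresponds to $\alpha_{X_k}=A/2$ and $\alpha_{Y_k}=0$. If the trilinear and bilinear terms are all nonzero, the links force every $X_k$ to rotate with the same phase. The only phase symmetries of $V$ are then the gauged ones.

Let $K=\sum_{k=0}^{N+1}x_k^2$, which is bounded independently of $N$, and define
\begin{gather}
A=\frac2K\sum_kx_k^2\alpha_{X_k},\qquad m_\Phi^2=\frac{A^2}{4}+\frac1K\sum_kx_k^2\,(m^2_{X_k}-\alpha_{X_k}^2),\\
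d=\frac{m_\Phi^2-m_T^2}{3},\qquad \mt_i^2=m_i^2+Q_id,\qquad \mt^2\equiv\mt_T^2=m_\Phi^2-d .
\end{gather}
We require
\begin{gather}
\mt^2>0,\qquad A>3\mt,\qquad \mt^2_{Y_k}>\alpha_{Y_k}^2, \label{c1}\\
\mt_S^2>0,\qquad \mt_S^2\,(\mt^2_{X_{N+1}}-\alpha^2_{X_{N+1}})>m_{SX}^4 . \label{c2}
\end{gather}
The condition $A>3\mt$ is the familiar criterion for breaking driven by an $A$ term~\cite{fjr}. The others exclude runaway directions.

We fix a range of parameters once and for all. In it the Yukawa and gauge couplings lie in an interval $[y_-,y_+]$ with $y_->0$, the ratios obey $c_k\le c$, the soft parameters are bounded in units of $m$, and (\ref{c1}) and (\ref{c2}) hold with a fixed margin. The symbol $\Ot(x)$ denotes a quantity of modulus at most $C^Nx$ in units of $m$, where $C$ depends only on this range and on the Higgs charges. By (\ref{eps}), $\Ot(\eps^q)$ tends to zero doubly exponentially for every $q>0$.

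The vacuum is described by the three quantities
\begin{equation}
\lambda_e=\frac{\lambda\eps}{K},\qquad \omega=\frac{A+\sqrt{A^2-8\mt^2}}{8},\qquad \nu=\frac{c_N\sqrt{2K}}{\lambda}\,\omega ,
\end{equation}
and by the nMSSM potential
\begin{align}
V_{\rm eff}={}&h^2|H_1H_2|^2+h^2|S|^2\left(|H_1|^2+|H_2|^2\right)+\frac{G^2}{8}\left(|H_2|^2-|H_1|^2\right)^2\nonumber\\
&+\frac{g_2^2}{2}|H_1^\dagger H_2|^2+\mt^2_{H_1}|H_1|^2+\mt^2_{H_2}|H_2|^2+\mt_S^2|S|^2\nonumber\\
&-(A_hhSH_1H_2+t_SS+\Hc),\qquad t_S=m^2_{SX}\,\nu . \label{veff}
\end{align}
The small number $\eps$ appears as a factor only in $\lambda_e$.

\medskip\noindent{\bf Result 1.} {\it For all sufficiently large $N$, and everywhere in the range, $V$ has a global minimum. At every global minimum, in the gauge $X_0>0$,
\begin{gather}
M_{Z'}=\frac{2\sqrt3\,\gp\,\omega}{\lambda_e}\left[1+\Ot(\eps^{1/4})\right], \label{main}\\
X_{N+1}=\nu+\Ot(\eps^{1/4}),\qquad \gp^2\Delta=d+\Ot(\eps^{1/4}). \label{main2}
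\end{gather}
The fields $S$, $H_1$ and $H_2$ are bounded independently of $N$, and they satisfy $V_{\rm eff}-\min V_{\rm eff}=\Ot(\eps^{1/4})$.}
\medskip

The chain therefore acts as a superpotential $\lambda_eT\Phi^2$, with $\Phi=\sqrt KX_0$. A sfermion of charge $Q$ has its mass-square shifted by $Qd$, which is of order $m^2$. This shift, and the absence of a $U(1)'$ quartic term from (\ref{veff}), agree with what is known for flat directions~\cite{cceel}. By (\ref{masses}), the $Z-Z'$ mixing angle is $O(\eps^2)$.

It remains to break the electroweak symmetry. Choose any $v_1,v_2,\mu>0$ and any $M^2>0$, where $M^2+M_W^2$ will be the charged Higgs mass-square of $V_{\rm eff}$. The stationarity conditions of (\ref{veff}) are solved by
\begin{align}
\mt^2_{H_1}&=M^2\sin^2\beta-\mu^2-\tfrac12M_Z^2\cos2\beta, & A_h&=\frac{(M^2+h^2v^2)\sin2\beta}{2\mu},\nonumber\\
\mt^2_{H_2}&=M^2\cos^2\beta-\mu^2+\tfrac12M_Z^2\cos2\beta, & t_S&=(\mt_S^2+h^2v^2)s-A_hhv_1v_2 . \label{ew}
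\end{align}

\medskip\noindent{\bf Result 2.} {\it Assume (\ref{ew}) and
\begin{equation}
\mt_S>\Lambda\equiv A_h+2\mu\max\left(1,\sqrt2\,h/g_2\right). \label{c3}
\end{equation}
Then $(v_1,v_2,s)$ is the only global minimum of $V_{\rm eff}$, up to gauge transformations. If these parameters are held fixed in Result 1, then for large $N$ every global minimum of $V$ has these VEVs up to $\Ot(\eps^{1/8})$ and conserves electric charge exactly.}
\medskip

The hypotheses of the two results can always be met together. One sets $m^2_{SX}=t_S/\nu$ and takes $m^2_{X_{N+1}}$ large enough for (\ref{c2}), using $m_\Phi^2$ as an input in place of $m^2_{X_0}$. All of these choices are bounded independently of $N$. Equations (\ref{ew}) define a continuous one-to-one map from $(v_1,v_2,s,M^2,\mt_S^2)$ to the five soft parameters of $V_{\rm eff}$, so they cover an open set of those parameters. For any $\tan\beta$ and $\mu$ we thus obtain
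\begin{equation}
\frac{M_{Z'}}{M_Z}\ \ge\ {\rm const}\times c^{-2^{N+1}} .
\end{equation}
In contrast with (\ref{old}), the soft term that couples the two sectors remains of order $m^2$.

\subsection{Model B}

Model A omits some gauge invariant couplings and requires $c_k<1$. Neither feature is needed for a doubly exponential breaking scale if the $D$ term is used to fix $x_1$. To show this we consider a secluded sector on its own, with
\begin{equation}
Q_{X_0}=1,\qquad Q_{X_k}=1-2^k,\qquad Q_{Y_k}=2^{k+1}-2\qquad(1\le k\le N).
\end{equation}
The most general gauge invariant cubic superpotential is
\begin{equation}
W_{\rm sec}=\sum_{k=1}^{N-1}Y_kP_k-b_NY_NX_N^2 . \label{WB}
\end{equation}
Its couplings are assumed to be nonzero, and they can be made positive by rephasing the fields. We allow arbitrary scalar masses, an independent $A$ parameter for each coupling, and a soft term $X_0X_1$, which breaks the remaining global symmetry. Each soft parameter has modulus at most one in units of $m$. The ray (\ref{ray}) is $D$ flat when
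\begin{equation}
\sum_{k=1}^N(2^k-1)x_k^2=1, \label{dflat}
\end{equation}
which has exactly one solution $x_1>0$. We set $x_0=1$.

\medskip\noindent{\bf Result 3.} {\it For every $N\ge2$ and all soft terms, the potential of Model B has a global minimum. If $m_0^2\equiv-\sum_{k=0}^Nx_k^2m^2_{X_k}$ is positive, then at every global minimum
\begin{equation}
M_{Z'}\ge\frac{\sqrt2\,\gp\,m_0^2}{2^{N+2}\,b_N\,m\,\eps}. \label{mainB}
\end{equation}
If all $c_k\le1$, then $\eps\le3^{-2^{N-2}}$. If all $c_k\le c$, for any $c>0$, then $\eps\le c^{-2}\,4^{-2^{N-j}}$ for each $j\le N$ with $2^j-1\ge4c^2$.}
\medskip

The breaking scale is thus doubly exponential even when all the Yukawa couplings are equal. This remains true if $\gp$ is reduced by a factor $2^N$ to keep the theory perturbative. The drawback is that the large charges can enhance the $D$-term shifts of the soft masses by powers of $2^N$. We make no claim about the electroweak sector of this model.

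\subsection{A Numerical Example}

We evaluate the formulae of Model A for $a_k=0.6$, $b_k=\lambda=0.3$ and $\gp=0.2$, so that $K\simeq1.266$. In the secluded sector we take a universal $A=900$ GeV, $m_\Phi=m_T=m_{Y_k}=200$ GeV and $m_{X_{N+1}}=1.2$ TeV. Then $d=0$, $\omega=200$ GeV and $\nu\simeq530$ GeV.

In the ordinary sector we choose $h=0.5$, $\tan\beta=10$, $\mu=250$ GeV and $M=m_S=1$ TeV. Equations (\ref{ew}) give $A_h\simeq399$ GeV, $m_{H_1}\simeq965$ GeV, $m^2_{H_2}\simeq-(238\ {\rm GeV})^2$ and $m_{SX}\simeq974$ GeV. With $g_2=0.65$ one has $\Lambda\simeq943$ GeV, and conditions (\ref{c1}), (\ref{c2}) and (\ref{c3}) all hold.

Table~\ref{tab} lists the leading term of (\ref{main}) for these inputs. The values of $\lambda_e$ should be compared with the input $\lambda\ge0.05$ of~\cite{ell}. We have not evaluated the constants in the error terms, so the entries illustrate the asymptotic formula and are not the outcome of a numerical minimization.

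\begin{table}[h]
\caption{Leading values of $\lambda_e$ and $M_{Z'}$ in Model A. The singlet Yukawa couplings all lie between 0.3 and 0.6.\label{tab}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$ & secluded singlets & $\eps$ & $\lambda_e$ & $M_{Z'}$ (GeV) & $M_{Z'}/M_Z$\\
\hline
2 & 8 & $2^{-6}$ & $3.7\times10^{-3}$ & $3.7\times10^{4}$ & $4.1\times10^2$\\
3 & 10 & $2^{-14}$ & $1.4\times10^{-5}$ & $9.6\times10^{6}$ & $1.1\times10^5$\\
4 & 12 & $2^{-30}$ & $2.2\times10^{-10}$ & $6.3\times10^{11}$ & $6.9\times10^9$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion and Conclusion}
\label{discussion}

A secluded sector can produce an arbitrarily large $Z'/Z$ hierarchy without a small Yukawa coupling, a small soft term or a second mass scale. In Model A each additional pair of singlets roughly squares the hierarchy, while the ordinary sector approaches an nMSSM with weak-scale parameters. The desired vacuum is the global minimum, and $\tan\beta$ and $\mu$ are unrestricted. By (\ref{lnln}), only the coefficient in the upper exponent can be improved within untuned renormalizable tree-level models. The logarithmic sensitivity of $M_{Z'}$ to the first link is about $2^N$. This is of the order of the logarithm of the hierarchy, as in dimensional transmutation, and it is absent from $V_{\rm eff}$.

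The results have several limitations. Results 1 and 2 are asymptotic in $N$, whereas Result 3 and (\ref{limit}) hold for any number of fields. Model A assumes diagonal soft masses and the trilinear terms in (\ref{soft}). Independent $A$ parameters would correspond to $\alpha_i$ as large as $2^Nm$, and we have treated them only in Model B. We have not computed loop corrections, which include kinetic and soft mixing along the chain. We have also not specified the exotic fields needed to cancel anomalies, or confronted the example with the Higgs mass, collider searches and cosmology. These questions require a complete model.

\section*{Appendix A}

Here we prove Results 1 and 2. We set $m=1$ and take $N$ large. The letters $C$ and $\kappa$ denote positive constants independent of $N$, and $f\lesssim g$ means $f=\Ot(g)$. Let
\begin{equation}
p=H_1H_2,\quad w=|H_1^\dagger H_2|,\quad \delta=|H_2|^2-|H_1|^2,\quad \rho=|H_1|^2+|H_2|^2 .
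\end{equation}
The identity $|p|^2+w^2=|H_1|^2|H_2|^2$ gives
\begin{equation}
\rho^2=\delta^2+4|p|^2+4w^2 . \label{rho}
\end{equation}
We denote the ordinary fields $(S,H_1,H_2)$ by $o$, with $|o|^2=|S|^2+\rho$.

Completing squares, we have exactly
\begin{align}
V&=V_{\rm sec}+V_{\rm ord}+\frac{(\gp^2\Delta-d)^2-d^2}{2\gp^2}, \label{split}\\
V_{\rm sec}&=\sum_{i\in{\rm sec}}\left[|F_i|^2+(\mt_i^2-\alpha_i^2)|\phi_i|^2\right],\qquad F_i\equiv W_i-\alpha_i\phi_i^* .
\end{align}
Here $V_{\rm ord}$ is (\ref{veff}) with $t_S$ replaced by $m^2_{SX}X_{N+1}$. By (\ref{rho}), the terms quartic in the doublets are at least $\kappa\rho^2$, and $2|A_hhSp|\le h^2|S|^2\rho+A_h^2\rho/4$. Hence
\begin{equation}
V_{\rm ord}\ge\mt_S^2|S|^2-2|m^2_{SX}X_{N+1}S|+\rho-C,\qquad V_{\rm eff}\ge\kappa|o|^2-C. \label{coer}
\end{equation}

\medskip\noindent{\it 1. The reduced potential.} We will compare $V_{\rm sec}$ with
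\begin{equation}
U(\Phi,T)=|\lambda_e\Phi^2|^2+\left|2\lambda_eT\Phi-\tfrac12A\Phi^*\right|^2+\left(\mt^2-\tfrac14A^2\right)|\Phi|^2+\mt^2|T|^2 .
\end{equation}
Put $u=\lambda_e^2|\Phi|^2$, $t=\lambda_e|T|$ and $\psi=\arg(T\Phi^2)$. Then
\[
\lambda_e^2U=u^2+4ut^2+\mt^2(u+t^2)-2Aut\cos\psi .
\]
Using $8\omega^2-2A\omega+\mt^2=0$, this can be written as
\begin{align}
\lambda_e^2(U-U_0)={}&(u-2\omega^2)^2-\frac{\mt^2}{\omega}(u-2\omega^2)(t-\omega)+\mt^2(t-\omega)^2\nonumber\\
&+4u(t-\omega)^2+2Aut(1-\cos\psi), \label{sos}
\end{align}
with $U_0=-\omega^2(4\omega^2-\mt^2)/\lambda_e^2$. The condition $A>3\mt$ implies $2\omega>\mt$. The first line of (\ref{sos}) is therefore a positive definite quadratic form, and $\min U=U_0\le-\kappa/\eps^2$.

\medskip\noindent{\it 2. The $X$ fields.} For an arbitrary configuration let
\[
\xi=\max_{k\le N}|X_k|,\qquad \eta=\max\left(|P_0|,\dots,|P_N|,\lambda|X_N|^2\right),\qquad e_k=X_k-x_kX_0 .
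\]
Suppose that $\eta<y_-\xi^2/2$. Then $\xi$ is attained at some $k<N$, for which $b_k\xi^2\le a_k|X_0|\xi+\eta$. This bounds $|X_0|$ from below. We also have $e_0=0$ and
\[
a_kX_0e_{k+1}=b_k(X_k+x_kX_0)e_k+P_k ,
\]
so that $|e_{k+1}|\le C|e_k|+C\eta/\xi$. Thus
\begin{equation}
|X_0|\ge\frac{y_-}{2y_+}\,\xi,\qquad e_k\lesssim\eta/\xi\qquad(k\le N+1). \label{near}
\end{equation}
It follows that $x_N|X_0|\le|X_N|+|e_N|\lesssim\sqrt\eta$, and hence
\begin{equation}
\eps\,\xi^2\lesssim\eta . \label{loj}
\end{equation}
This inequality is trivial when $\eta\ge y_-\xi^2/2$, so it holds everywhere.

\medskip\noindent{\it 3. The $Y$ fields.} For $1\le k\le N$,
\begin{equation}
W_{X_{N+1}}=a_NX_0Y_N,\qquad W_{X_k}=a_{k-1}X_0Y_{k-1}-2b_kX_kY_k+2\lambda\delta_{kN}X_NT . \label{tri}
\end{equation}
For $X_0\neq0$ these equations determine $Y_N,\dots,Y_0$ in turn. Suppose that $|X_k|\le C|X_0|$ for $k\le N$, that $1/X_0\lesssim\eps$ and $X_N\lesssim\eps^{-1/2}$, and that $T,W_{X_k}\lesssim1/\eps$. The recursion then gives
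\begin{equation}
Y_k\lesssim\eps^{-1/2}. \label{Y}
\end{equation}
We will also need an identity that follows from $a_kx_{k+1}=b_kx_k^2$:
\begin{equation}
\sum_{k=0}^{N+1}x_kW_{X_k}=2\lambda\eps TX_0+2\lambda x_Ne_NT+\sum_{k=0}^NY_k(a_ke_{k+1}-2b_kx_ke_k). \label{euler}
\end{equation}

\medskip\noindent{\it 4. Existence of the minimum.} Let $R^2=|T|^2+\sum_k|Y_k|^2+|X_{N+1}|^2+|o|^2$. Conditions (\ref{c1}) and (\ref{c2}), together with (\ref{split}) and (\ref{coer}), give
\begin{equation}
V\ge\sum_i|F_i|^2+\kappa R^2-CN\xi^2-C . \label{rough}
\end{equation}
Wherever $V\le0$ we therefore have $F_i,R\lesssim1+\xi$. Since $P_k=F_{Y_k}+\alpha_{Y_k}Y_k^*$ and $\lambda X_N^2=F_T$, also $\eta\lesssim1+\xi$. Then (\ref{loj}) gives $\xi\lesssim1/\eps$. The set $V\le0$ is thus compact. It contains the origin, so a global minimum exists. All fields and all $F_i$ are $\Ot(1/\eps)$ there.

\medskip\noindent{\it 5. An upper bound on the energy.} Take $o=0$ and $X_k=x_kX_0$, with $\Phi=\sqrt KX_0=\sqrt2\,\omega/\lambda_e$. For $0\le T\le T_*\equiv\omega/\lambda_e$, put $f=(2\lambda_eT-A/2)X_0$. Use (\ref{tri}) to choose the $Y_k$ so that $F_{X_k}=x_kf$ for all $k\ge1$. By (\ref{euler}), $\sum_kx_kF_{X_k}=Kf$, so $F_{X_0}=f$ as well. The bound (\ref{Y}) applies, and
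\[
V_{\rm sec}=U(\Phi,T)+\sum_k\mt^2_{Y_k}|Y_k|^2,\qquad \Delta=2\Big(T^2-T_*^2+\sum_k|Y_k|^2\Big).
\]
Now $\Delta$ is negative at $T=0$ and nonnegative at $T=T_*$, so it vanishes at some $T$. There $T_*^2-T^2\lesssim1/\eps$, so $T_*-T\lesssim1$, and $U-U_0\lesssim1$ by (\ref{sos}). Hence
\begin{equation}
\min V\le U_0+\Ot(1/\eps). \label{upper}
\end{equation}

\medskip\noindent{\it 6. A lower bound on the energy.} Call a secluded configuration regular if
\[
X_0,\,T\lesssim1/\eps,\qquad e_k\lesssim1,\qquad Y_k\lesssim\eps^{-1/2}.
\]
Every global minimum is regular. Indeed, (\ref{rough}) and (\ref{upper}) give $1/\xi\lesssim\eps$. Since $\eta\lesssim1+\xi$, (\ref{near}) applies and gives $e_k\lesssim1$. Then $X_N\lesssim\eps^{-1/2}$ and $X_{N+1}\lesssim1$, and (\ref{Y}) follows.

For a regular configuration, (\ref{euler}) gives
\begin{align*}
K^{-1/2}\sum_kx_kF_{X_k}&=2\lambda_eT\Phi-\tfrac12A\Phi^*+\Ot(\eps^{-1/2}),
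\end{align*}
while $F_T=\lambda_e\Phi^2+\Ot(\eps^{-1/2})$. The mass terms of the $X_k$ in $V_{\rm sec}$ add up to $(\mt^2-A^2/4)|\Phi|^2+\Ot(1/\eps)$, and those of the $Y_k$ are nonnegative. The Cauchy--Schwarz inequality $\sum_k|F_{X_k}|^2\ge|\sum_kx_kF_{X_k}|^2/K$ now yields
\begin{equation}
V_{\rm sec}\ge U(\Phi,T)+\sum_k|F_{Y_k}|^2-\Ot(\eps^{-3/2}). \label{lower}
\end{equation}

At a global minimum, (\ref{coer}) gives $V_{\rm ord}\ge\kappa|o|^2-\Ot(1)$. Combining (\ref{split}), (\ref{upper}) and (\ref{lower}), we find
\begin{equation}
V_{\rm sec}-U_0,\quad U-U_0,\quad |F_{Y_k}|^2,\quad |o|^2\ \lesssim\ \eps^{-3/2}. \label{close}
\end{equation}
By (\ref{sos}), $u=2\omega^2+\Ot(\eps^{1/4})$ and $t=\omega+\Ot(\eps^{1/4})$. Since
\[
M_{Z'}^2=2\gp^2(u+4t^2)/\lambda_e^2+\Ot(\eps^{-3/2}),
\]
this proves (\ref{main}). Furthermore $P_N\lesssim\eps^{-3/4}$, so
\begin{equation}
X_{N+1}=\frac{b_NX_N^2+P_N}{a_NX_0}=c_N\eps X_0+\Ot(\eps^{1/4})=\nu+\Ot(\eps^{1/4}). \label{nu}
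\end{equation}

\medskip\noindent{\it 7. The $D$ term and the ordinary sector.} Starting from a global minimum, multiply $T$ and all the $Y_k$ by $1+\tau$, with $\tau$ real. Each $F_i$ is at most linear in these fields. Therefore $V_{\rm sec}$ changes by exactly $\gamma_1\tau+\gamma_2\tau^2$, with $\gamma_2\lesssim\eps^{-2}$. For $|\tau|\le1$ the configuration stays regular, so (\ref{lower}) and (\ref{close}) give
\[
\gamma_1\tau+\gamma_2\tau^2\ge-\Ot(\eps^{-3/2}).
\]
Choosing $\tau=\pm\eps^{1/4}$ shows that $\gamma_1\lesssim\eps^{-7/4}$. Stationarity of $V$ at $\tau=0$ reads
\[
\gamma_1+4(\gp^2\Delta-d)\Big(|T|^2+\sum_k|Y_k|^2\Big)=0 .
\]
Since $|T|\ge\kappa/\eps$, this completes the proof of (\ref{main2}).

Next let $o'$ minimize $V_{\rm eff}$, so that $|o'|\le C$ by (\ref{coer}). Replace $o$ by $o'$, and choose $\tau$ so that $\Delta$ is unchanged. This requires $\tau\lesssim\eps^2(1+|o|^2)\lesssim\eps^{1/2}$. Because $V$ cannot decrease,
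\[
V_{\rm ord}(o)-V_{\rm ord}(o')\le\gamma_1\tau+\gamma_2\tau^2\lesssim\eps^{1/4}(1+|o|^2).
\]
By (\ref{nu}), the same bound holds for $V_{\rm eff}(o)-V_{\rm eff}(o')$. Then (\ref{coer}) gives $|o|\le C$, and so $V_{\rm eff}(o)-\min V_{\rm eff}\lesssim\eps^{1/4}$. This proves Result 1.

\medskip\noindent{\it 8. The electroweak minimum.} Let a star denote the value at $(v_1,v_2,s)$. Write $S=s+\sigma$ and
\[
E=h^2|p-p_*|^2+\frac{G^2}{8}(\delta-\delta_*)^2+\frac{g_2^2}{2}w^2 .
\]
Substituting (\ref{ew}) into (\ref{veff}) gives the identity
\begin{align}
V_{\rm eff}-V_{\rm eff}^*={}&E+M^2\left(|H_1|^2\sin^2\beta+|H_2|^2\cos^2\beta-\sin2\beta\ {\rm Re}\,p\right)\nonumber\\
&+(\mt_S^2+h^2\rho)|\sigma|^2+2h\,{\rm Re}\left\{\sigma\left[\mu(\rho-\rho_*)-A_h(p-p_*)\right]\right\}.
\end{align}
The term proportional to $M^2$ is nonnegative because $|p|\le|H_1||H_2|$. By (\ref{rho}), $\rho$ is the length of the vector $(\delta,2p,2w)$, so the triangle inequality gives
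\[
(\rho-\rho_*)^2\le(\delta-\delta_*)^2+4|p-p_*|^2+4w^2\le\max\left(4/h^2,\,8/g_2^2\right)E .
\]
Also $h|p-p_*|\le\sqrt E$. The last term of the identity is thus at most $2\Lambda|\sigma|\sqrt E$ in modulus, and
\begin{equation}
V_{\rm eff}-V^*_{\rm eff}\ge\left(1-\Lambda/\mt_S\right)\left(E+\mt_S^2|\sigma|^2\right).
\end{equation}
This proves uniqueness of the minimum. With Result 1 it also gives the error $\Ot(\eps^{1/8})$ in the VEVs.

Finally, vary $|p|$ in the full potential, holding $|H_1|$, $|H_2|$, $\arg p$ and the singlets fixed. At a global minimum $\partial V/\partial|p|$ tends to
\[
(2h^2-g_2^2)v_1v_2-2A_h\mu=-(M^2+M_W^2)\sin2\beta<0 ,
\]
where $M_W^2=g_2^2v^2/2$. For large $N$, $|p|$ must therefore take its largest value $|H_1||H_2|$. Then $w=0$, and electric charge is conserved. This proves Result 2.

\section*{Appendix B}

We first prove Result 3. In Model B the $X$ charges are odd and the $Y$ charges are even and positive, so a cubic invariant has the form $Y_kX_iX_j$. Write $Q_{X_i}=1-z_i$, with $z_0=0$ and $z_i=2^i$ otherwise. Invariance requires $z_i+z_j=2^{k+1}$, whose only solutions are $i=j=k$ and $\{i,j\}=\{0,k+1\}$. This gives (\ref{WB}).

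Suppose that the quartic part of $V$ vanishes. The $F$ terms of $Y_N,\dots,Y_1$ give in turn $X_N=\dots=X_1=0$. The remaining fields have positive charges, so $\Delta=0$ forces them to vanish too. The quartic part is thus positive definite, and a global minimum exists for all soft terms.

Now take $Y_k=0$, $X_0>0$ and $X_k=x_kX_0\exp(i2^{k-1}\chi)$ for $k\ge1$. Choose $\chi$ so that the soft bilinear term vanishes. Then $V=b_N^2\eps^2X_0^4-m_0^2X_0^2$, and hence
\begin{equation}
\min V\le-\frac{m_0^4}{4b_N^2\eps^2}. \label{upB}
\end{equation}
Let $A_k$ and $A_k'$ be the $A$ parameters of the couplings $a_k$ and $b_k$. The trilinear terms can be written as $-(\sum_i\alpha_i\phi_iW_i+\Hc)$, with
\[
\alpha_{X_0}=\alpha_{X_1}=0,\qquad \alpha_{Y_k}=A_k'-2\alpha_{X_k},\qquad \alpha_{X_{k+1}}=A_k-\alpha_{Y_k}.
\]
By induction, $|\alpha_{X_k}|\le(2^k-2)m$ and $|\alpha_{Y_k}|\le(2^{k+1}-3)m$ for $k\ge1$. Completing the squares of the $F$ terms gives
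\[
V\ge-\left[(2^{N+1}-3)^2+2\right]m^2|\phi|^2\ge-4^{N+1}m^2|\phi|^2 ,
\]
where $|\phi|^2=\sum_i|\phi_i|^2$. Together with (\ref{upB}) and $M_{Z'}^2\ge2\gp^2|\phi|^2$, this proves (\ref{mainB}). Equation (\ref{dflat}) implies $x_j^2\le1/(2^j-1)$. Iterating $cx_{k+1}\le(cx_k)^2$ from $k=j$ gives the two bounds on $\eps$, the first with $c=1$ and $j=2$.

We turn to (\ref{limit}), for which we use the following case of Theorem 1 of Jeronimo, Perrucci and Tsigaridas~\cite{jpt}. Let $f_1,\dots,f_l$ and $g$ be integer polynomials in $r\ge2$ real variables, with degrees at most an even integer $D$ and coefficients of modulus at most $H'$. If the minimum of $g$ on a compact connected component of $\{f_1=\dots=f_l=0\}$ is nonzero, then its modulus is at least
\[
\left[2^{4-r/2}\max(H',2r+2l)\,D^r\right]^{-r2^rD^r}.
\]

Rescale $V$ to have integer coefficients, and introduce one more variable $z$. Take the $l=r=n+1$ equations
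\[
\partial V/\partial\phi_i=0,\qquad z(1+|\phi|^2)-1=0,
\]
and let $g=z$, $D=4$ and $H'=4H$. A polynomial has finitely many critical values, so $V$ is constant on each connected component of this set. A component that contains a global minimum therefore consists of global minima, and it is compact. On it $z=1/(1+|\phi|^2)$ is positive, and the theorem gives (\ref{limit}).

\end{document}
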